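\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\numberwithin{theo}{section}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\calS}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\Qf}{Q^{\mathrm{fin}}}
\newcommand{\Lfin}{L_{\omega_1\omega}(Q^{\mathrm{fin}})}
\newcommand{\Lmm}{L_{\omega_1\omega}(Q^{<\omega})}
\newcommand{\conc}{{}^\frown}

\title{Construction Schemes and Magidor--Malitz Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

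\begin{abstract}
We characterize the axiom FCA, which says that fully capturing construction schemes of all types exist. It is equivalent to the statement that every sentence of an infinitary Magidor--Malitz logic that has a model in some forcing extension already has a model. A single fully capturing scheme of fast growing type can replace $\diamondsuit$ in the completeness and compactness theorems of Magidor and Malitz, so these theorems hold after adding $\aleph_1$ Cohen reals to any model. We also show that partitions add no strength to the axioms of capturing and full capturing, that the existence of a capturing scheme does not depend on the type, and that $m$-capturing yields $n$-capturing with a partition into $d$ pieces exactly when $d(n-1)<m$.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Construction schemes were introduced by Todor\v{c}evi\'{c}~\cite{todor} as a way of building structures of size $\aleph_1$ by amalgamating finite pieces. They exist in ZFC. Much of their power comes from additional \emph{capturing} properties, which can be obtained from $\diamondsuit$ \cite{todor,CGT1} or, as Kalajdzievski and Lopez~\cite{KL} proved, by adding $\aleph_1$ Cohen reals. Capturing was used in \cite{todor,ful} to recover Banach spaces first obtained by forcing in \cite{LAT}. It also gives Suslin trees and T-gaps \cite{LT}, and entangled sets, coherent and full Suslin trees, S-spaces and many other objects \cite{CGT1,thesis}. Each of these results has its own amalgamation procedure, and no general description of what a scheme can build seems to have been known.

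There is an older general method. Magidor and Malitz~\cite{MM} studied the logic $L(Q^{<\omega})$, whose quantifiers $Q^n$ assert that an $n$-ary relation has an uncountable homogeneous set. Assuming $\diamondsuit$, they proved that it is countably compact and that every countable theory consistent with their axioms has a model. So under $\diamondsuit$, an object described in this logic exists as soon as it can be forced; see \cite{FKLM} for extensions. Abraham and Shelah~\cite{AS} showed that compactness can fail under CH.

We prove that the two methods are essentially the same. Let $\Qf$ be the quantifier ``there is an uncountable set all of whose finite subsets satisfy\dots''. Call a sentence \emph{forceable} if it has a model in some forcing extension. Precise definitions, including those of the capturing axioms, are given below. Our main result is:

\begin{theo}\label{main}
The following are equivalent.
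\begin{enumerate}
\item FCA: there are fully capturing construction schemes of all types.
\item FCA(part): the same, with partitions.
\item Every forceable sentence of $\Lfin$ has a model.
\end{enumerate}
\end{theo}

Sentences of this logic can say that a tree has no uncountable chains or antichains, that a linear order is entangled, that a Boolean algebra has no uncountable irredundant subset, or that every uncountable subset of a normed space over $\QQ$ has finitely many members satisfying a given inequality. By Theorem~\ref{main}, any countable combination of such properties that can be realized using $\diamondsuit$, or by any forcing, can be realized using a scheme. Moreover, no weaker axiom than FCA has this consequence.

The implication from (1) to (3) is proved in Section~\ref{models}. For the original quantifiers, one scheme suffices for all sentences.

\begin{theo}\label{one}
Suppose there is a fully capturing construction scheme whose type satisfies $n_k\geq 2^{m_{k-1}}$ for all $k\geq1$. Then every forceable sentence of $\Lmm$ has a model. In particular $L(Q^{<\omega})$ is countably compact, and the axioms of Magidor and Malitz are complete for countable theories.
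\end{theo}

By \cite{KL}, these conclusions hold after adding $\aleph_1$ Cohen reals to an arbitrary model.

In Section~\ref{change} we finish the proof of Theorem~\ref{main}. The obstacle is that the logic cannot express well-foundedness, so (3) only provides schemes on $\omega_1$-like linear orders. We overcome it with a procedure that turns one scheme into another. The same procedure gives:

\begin{theo}\label{positive}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If there is a capturing construction scheme of some type, then CA(part) holds.
\item If there is an $m$-capturing construction scheme of some type and $d(n-1)<m$, then CA$_n(d)$ holds. In particular CA$_m$ holds.
\end{enumerate}
\end{theo}

Section~\ref{hierarchy} shows that these results are sharp.

\begin{theo}\label{negative}
Each of the following is consistent relative to ZFC.
\begin{enumerate}[label=(\alph*)]
\item For given $m,n\geq2$ and $d\leq\omega$ with $d(n-1)\geq m$: CA$_m$ holds, and no scheme is $n$-$\vec P$-capturing for a partition $\vec P$ with $d$ pieces.
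\item CA(part) holds, no scheme is fully capturing, and some forceable sentence of $L(Q^2)$ has no model.
\item Every forceable sentence of $\Lmm$ has a model, and no scheme is fully capturing.
\end{enumerate}
\end{theo}

Together these theorems answer the questions at the end of \cite{KL}. We have
\[
\text{FCA(part)}\Leftrightarrow\text{FCA}\Rightarrow\text{CA(part)}\Leftrightarrow\text{CA}\Rightarrow\text{CA}_n\text{(part)}\Rightarrow\text{CA}_n,
\]
and none of the three single arrows reverses.

Several of our tools have earlier sources. The use of iterated quantifiers ``for uncountably many'' in Section~\ref{models} goes back to Keisler~\cite{Keisler}. Building two-cardinal models from finite patterns goes back to Shelah's identities~\cite{Shelah}; compare also Velleman's $\omega$-morasses~\cite{Velleman}. The way Section~\ref{change} cuts a scheme on $\omega$ into blocks is modelled on the forcing of \cite[Section 3]{KL}. Section~\ref{hierarchy} follows Cruz Chapital, Guzm\'an and Todor\v{c}evi\'{c} \cite{thesis,CGT2}, who separate capturing properties by iterating ccc forcings that preserve one scheme. They showed in this way that a scheme can capture without capturing with partitions, and that a $2$-capturing scheme does not give a Suslin tree. The main additions in that section are the exact threshold in (a) and the statements about logic.

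\medskip

We now fix notation. A linear order is \emph{$\omega_1$-like} if it is uncountable and each point has countably many predecessors. Such an order has a subset of order type $\omega_1$. For a finite subset $A$ of a linear order, $e_A:|A|\to A$ is its increasing enumeration, and $e_A^{-1}(\alpha)$ is the \emph{position} of $\alpha$ in $A$. We write $A\sqsubseteq B$ if $A$ is an initial segment of $B$. A \emph{$\Delta$-system} with root $s$ is a sequence $(s_\xi)_{\xi<\omega_1}$ of finite sets $s_\xi\supsetneq s$ with $s<s_\xi\setminus s<s_\eta\setminus s$ for $\xi<\eta$. In an $\omega_1$-like order, every uncountable family of finite sets contains a $\Delta$-system.

\begin{defi}
A \emph{type} $(m_k,n_k,r_k)$ consists of natural numbers such that $m_0=1$, every $r<\omega$ equals $r_k$ for infinitely many $k$, and for $k\geq1$,
\[
n_k>k,\qquad r_k<m_{k-1},\qquad m_k=r_k+n_k(m_{k-1}-r_k).
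\]
For $i<n_k$ define $\pi^k_i:m_{k-1}\to m_k$ by $\pi^k_i(a)=a$ if $a<r_k$, and $\pi^k_i(a)=a+i(m_{k-1}-r_k)$ otherwise.
\end{defi}

Since $m_{k-1}\geq k$, a type can be built recursively: fix in advance a sequence $r_k<k$ taking each value infinitely often, and then choose the numbers $n_k>k$ freely.

\begin{defi}\label{scheme}
A \emph{construction scheme}, or just \emph{scheme}, of type $(m_k,n_k,r_k)$ on an infinite linear order $L$ is a family $\F=\bigcup_k\F_k$ with $\F_k\subseteq[L]^{m_k}$ such that:
\begin{enumerate}
\item every finite subset of $L$ is contained in a member of $\F$;
\item $E\cap F\sqsubseteq E$ whenever $E,F\in\F_k$;
\item if $F\in\F_k$ and $k\geq1$, then the \emph{pieces} $F_i=e_F\circ\pi^k_i[m_{k-1}]$, $i<n_k$, belong to $\F_{k-1}$.
\end{enumerate}
The \emph{root} $R(F)$ is the set of the first $r_k$ elements of $F$. Unless another order is mentioned, $L=\omega_1$.
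\end{defi}

The next lemma is standard (see \cite[Section 1]{KL}). We include the proof to show that it does not use well-foundedness.

\begin{lemma}\label{basic}
Let $l\leq k$, $E\in\F_l$ and $F\in\F_k$.
\begin{enumerate}[label=(\alph*)]
\item $E\cap F\sqsubseteq E$.
\item If $E\subseteq F$, then $E$ is reached from $F$ by passing to a piece $k-l$ times. Hence the increasing bijection from $F$ to any $F'\in\F_k$ maps $E$ to a member of $\F_l$.
\item $F$ is a union of members of $\F_l$, and $E$ is contained in a member of $\F_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Repeated decomposition writes $F$ as a union of members of $\F_l$. So $E\cap F$ is a union of initial segments of $E$, which gives (a). If $E\subseteq F$ and $l<k$, then by (a) any piece of $F$ containing $\max E$ contains $E$. This gives (b). For the last statement, apply (b) to a superset of $E$ of level at least $k$.
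\end{proof}

\begin{defi}
Let $F\in\F_k$ and $2\leq n\leq n_k$. We say that $F$ \emph{captures} $(s_i)_{i<n}$, \emph{at level $k$}, if $s_0\subseteq F_0$, $s_0\not\subseteq R(F)$, and the increasing bijection $F_0\to F_i$ maps $s_0$ onto $s_i$ for each $i<n$. It \emph{fully captures} the sequence if also $n=n_k$. Points are captured if their singletons are.

A scheme on an $\omega_1$-like order is \emph{$n$-capturing} if every $\Delta$-system has a captured subsequence of length $n$, and \emph{capturing} if this holds for all $n\geq 2$. It is \emph{fully capturing} if every $\Delta$-system has fully captured subsequences at arbitrarily high levels.

A set $P\subseteq\omega$ is \emph{rich} for a type if every $r$ equals $r_k$ for infinitely many $k\in P$. By a \emph{partition} we mean a partition $\vec P=(P_j)_{j<d}$ of $\omega$ into rich sets, where $1\leq d\leq\omega$. The notions \emph{$n$-$\vec P$-capturing}, \emph{$\vec P$-capturing} and \emph{$\vec P$-fully capturing} require in addition that the levels can be found in any prescribed $P_j$.
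\end{defi}

For members of a $\Delta$-system with root $s$, capturing implies $s=s_0\cap R(F)$, so this agrees with the definitions in \cite{KL}. We often use the following observation.
\begin{equation}\label{hered}
\mbox{\begin{minipage}{.85\textwidth}
If $F$ captures $(s_i)_{i<n}$, and the distinct sets $u_i\subseteq s_i$ occupy the same positions in the respective $s_i$, then $F$ captures $(u_i)_{i<n}$.
\end{minipage}}
\end{equation}

The axioms CA$_n$, CA and FCA say that for every type there is a scheme on $\omega_1$ that is, respectively, $n$-capturing, capturing and fully capturing. The axioms CA$_n$(part), CA(part) and FCA(part) assert the $\vec P$-versions for every type and every partition. CA$_n(d)$ is CA$_n$(part) restricted to partitions with $d$ pieces. We need one existence result.

\begin{theo}[Kalajdzievski and Lopez {\cite[Section 4]{KL}}]\label{KLthm}
For every type, adding $\aleph_1$ Cohen reals adds a fully capturing scheme of that type.
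\end{theo}

Finally we describe the logic. Vocabularies are countable and, without loss of generality, relational.

\begin{defi}
The formulas of $\Lfin$ have finitely many free variables. They are generated from the atomic formulas by negation, countable conjunction, $\exists$, and the following rule. From formulas $\varphi_n(x_1,\dots,x_n,\bar y)$, $n\geq1$, form the \emph{$Q$-formula} $\psi(\bar y)=\Qf(\varphi_n)_{n\geq1}$.

A subset $X$ of a structure $\M$ is \emph{homogeneous} for $\psi(\bar b)$ if $\M\models\varphi_n(a_1,\dots,a_n,\bar b)$ for all $n$ and all distinct $a_1,\dots,a_n\in X$. We let $\M\models\psi(\bar b)$ if there is an uncountable homogeneous set. A sequence is \emph{good} for $\psi(\bar b)$ if it is injective and its range is homogeneous.
\end{defi}

The quantifier $Q^n$ is the case in which all formulas other than $\varphi_n$ are trivially true. Thus $Q^1$ means ``there are uncountably many''. Allowing only the $Q^n$ gives $\Lmm$, and allowing in addition only finite conjunctions gives $L(Q^{<\omega})$. In the definition of forceable, satisfaction is computed in the extension, and the forcing need not preserve $\omega_1$.

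\section{Building Models from a Fully Capturing Scheme}\label{models}

The goal of this section is the following theorem, which contains the implication from (1) to (3) of Theorem~\ref{main}.

\begin{theo}\label{build}
For every forceable sentence $\sigma$ of $\Lfin$ there is a type such that, if there is a fully capturing scheme of this type, then $\sigma$ has a model. If $\sigma$ is in $\Lmm$, then any type with $n_k\geq2^{m_{k-1}}$ for all $k\geq 1$ has this property.
\end{theo}

From a model of $\sigma$ in a countable model of set theory we extract a countable list of amalgamation instructions. We then carry them out along the scheme. The finite approximations are positive sets for the Fubini powers of the ideal of countable sets.

\begin{defi}
For $A\subseteq\omega_1^{d+e}$ and $u\in\omega_1^d$, let $A_u=\{v:u\conc v\in A\}$. The only \emph{null} subset of the one-point set $\omega_1^0$ is the empty set. A set $A\subseteq\omega_1^{d+1}$ is \emph{null} if $A_\alpha$ is null for all but countably many $\alpha$. Sets that are not null are \emph{positive}.
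\end{defi}

\begin{lemma}\label{null}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The null subsets of $\omega_1^d$ form a proper $\sigma$-ideal.
\item $A\subseteq\omega_1^{d+e}$ is null if and only if $\{u\in\omega_1^d:A_u\text{ is positive}\}$ is null. Hence finite products of positive sets are positive, and the set of non-injective tuples is null.
\item Let $w\geq1$, let $A\subseteq\omega_1^w$ be positive, and let $B_n\subseteq(\omega_1^w)^n$ be null for $n\geq1$. Then there are $v_\xi\in A$, $\xi<\omega_1$, with $(v_{\xi_1},\dots,v_{\xi_n})\notin B_n$ for all $n$ and all $\xi_1<\dots<\xi_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow by induction on $d$. For (c), choose the $v_\xi$ recursively so that, for all $j\leq n$ and $\xi_1<\dots<\xi_j$, the section of $B_n$ at $v_{\xi_1}\conc\cdots\conc v_{\xi_j}$ is null. At each stage there are countably many new requirements. By (b) each excludes a null set of candidates, so by (a) some member of $A$ meets them all. The case $j=n$ is the conclusion.
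\end{proof}

Fix a forceable $\sigma$. Collapse a countable elementary submodel of a suitable $V_\vartheta$ that contains $\sigma$ and the forcing, and take a generic extension of the collapse. This gives a countable transitive model $W$, of as large a finite fragment of ZFC as we need, in which $\sigma$ is a sentence of $\Lfin$ and has a model $\M$. If a type is prescribed, we put it in $W$ too. Let $\Omega=\omega_1^W$. \emph{Satisfaction in $\M$, and nullity of subsets of $\Omega^d$, are always computed in $W$.}

Let $\Phi$ consist of the subformulas of $\sigma$ and all atomic formulas, including equalities. In $W$ choose:
\begin{itemize}
\item an element $o$ of $\M$;
\item a Skolem function $f_\varphi(\bar y)$ for each $\varphi=\exists x\,\chi(x,\bar y)$ in $\Phi$;
\item for each $Q$-formula $\psi(\bar y)$ in $\Phi$, a function $g_\psi(\alpha,\bar y)$ into $\M$, where $\alpha<\Omega$, such that $(g_\psi(\alpha,\bar b))_{\alpha<\Omega}$ is good for $\psi(\bar b)$ whenever $\M\models\psi(\bar b)$.
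\end{itemize}

For a set $I$ of \emph{indices}, the \emph{$I$-terms} are the formal expressions generated from $o$ by the operations $\bar t\mapsto f_\varphi(\bar t)$ and $\bar t\mapsto g_\psi(i,\bar t)$, $i\in I$. A map $x$ into $\Omega$, defined on the indices occurring in $t$, gives a value $t[x]\in\M$ by substituting $x(i)$ for $i$. An \emph{$I$-statement} is an expression $\varphi(\bar t)$, where $\varphi(\bar y)\in\Phi$ and $\bar t$ is a tuple of $I$-terms. The map $x$ \emph{satisfies} it if $\M\models\varphi(\bar t[x])$. For $a:I\to J$, the superscript $a$ denotes the substitution of $a(i)$ for each index $i$. Thus $t^a[x]=t[x\circ a]$.

\begin{lemma}\label{recipe}
There are a type and nonempty sets $p_k\subseteq\Omega^{m_k}$, $k<\omega$, with the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item Each $x\in p_k$ is injective, and if $k\geq 1$ then $x\circ\pi^k_i\in p_{k-1}$ for all $i<n_k$.
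\item Let $d<\omega$ and let $\theta$ be a $d$-statement. For all large enough $k$ and all $a:d\to m_k$, either every $x\in p_k$ satisfies $\theta^a$ or none does. If none does and $\theta$ is a conjunction, then some conjunct of $\theta^a$ is satisfied by no $x\in p_k$.
\item Let $d<\omega$, let $\psi(\bar b)$ be a $d$-statement with $\psi$ a $Q$-formula, and let $t$ be a $d$-term. The following holds for all large enough $k$. If $a:d\to m_{k-1}$ maps the indices of $\bar b$ into $r_k$, and $x\in p_k$ does not satisfy $\psi(\bar b^a)$, then
\[
\bigl(t^a[x\circ\pi^k_i]\bigr)_{i<n_k}\quad\text{is not good for }\psi(\bar b^a[x]).
\]
\end{enumerate}
If $\sigma$ is in $\Lmm$, the type can be any type in $W$ with $n_k\geq2^{m_{k-1}}$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Work in $W$. List in order type $\omega$ the pairs $(d,\theta)$ as in (R2), and also the tuples $(d,\psi,\bar b,t)$ as in (R3). Fix the sequence $(r_k)$. We construct positive sets $p_k$, starting with $p_0=\Omega^1$.

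Let $p=p_{k-1}$ be given. By Lemma~\ref{null}(b), the set
\[
U=\{u\in\Omega^{r_k}:p_u\text{ is positive}\}
\]
is positive. A \emph{task} $z$ consists of one of the first $k$ tuples $(d,\psi,\bar b,t)$, together with a map $a:d\to m_{k-1}$ sending the indices of $\bar b$ into $r_k$. There are finitely many tasks. For each task $z$ and each $u\in U$ we define a number $n(z,u)\geq2$ and a positive set $B(z,u)\subseteq(p_u)^{n(z,u)}$.

\textbf{Case 1:} $\M\models\psi(\bar b^a[u])$. Let $n(z,u)=2$ and $B(z,u)=(p_u)^2$.

\textbf{Case 2:} $\M\models\neg\psi(\bar b^a[u])$. For $n\geq2$ let
\[
B_n=\bigl\{(v_i)_{i<n}\in(p_u)^n:(t^a[u\conc v_i])_{i<n}\text{ is not good for }\psi(\bar b^a[u])\bigr\}.
\]
Suppose all $B_n$ are null. Then Lemma~\ref{null}(c) gives $(v_\xi)_{\xi<\Omega}$ such that $(t^a[u\conc v_\xi])_{\xi<\Omega}$ is good for $\psi(\bar b^a[u])$, contrary to the case assumption. So we can let $n(z,u)$ be the least $n\geq 2$ with $B_n$ positive, and let $B(z,u)$ be this $B_n$.

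By countable additivity we may shrink $U$ to a positive set on which each $n(z,u)$ has a constant value $n(z)$. Choose $n_k>k$ with $n_k\geq\sum_zn(z)$, and choose pairwise disjoint intervals $I_z\subseteq n_k$ of length $n(z)$. Let $q\subseteq\Omega^{m_k}$ be the set of all
\[
x=u\conc v_0\conc\cdots\conc v_{n_k-1}
\]
such that $u\in U$, each $v_i$ is in $p_u$, and $(v_i)_{i\in I_z}\in B(z,u)$ for every task $z$. For $u\in U$ the section $q_u$ is a product of positive sets. Hence $q$ is positive.

For $x\in q$ we have $x\circ\pi^k_i=u\conc v_i\in p$. Since subsequences of good sequences are good, the conclusion of (R3) holds for all $x\in q$ and all tasks.

Remove the non-injective tuples from $q$. Each of the first $k$ pairs $(d,\theta)$, together with a map $a:d\to m_k$, divides $q$ into countably many parts: we record whether $\theta^a$ is satisfied and, for an unsatisfied conjunction, the first unsatisfied conjunct. Let $p_k$ be a positive part of the common refinement of these finitely many divisions. This completes the recursion, and (R1)--(R3) hold.

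Suppose now that $\sigma$ is in $\Lmm$ and the type is prescribed. If $\psi$ begins with $Q^n$, then an $\Omega$-sequence is good as soon as its subsequences of length $\max(n,2)$ are. The argument of Case 2 therefore gives $n(z)\leq\max(n,2)$. So the tasks arising from the $j$th tuple contribute at most $c_jm_{k-1}^{d_j}$ to $\sum_zn(z)$, where $c_j$ and $d_j$ do not depend on $k$. At step $k$ use only the first $J(k)$ tuples, where $J(k)\leq k$ is largest with
\[
\sum_{j<J(k)}c_jm_{k-1}^{d_j}\leq2^{m_{k-1}}.
\]
Then the prescribed $n_k$ is large enough. Since $J(k)\to\infty$, (R3) still holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{build}]
We return to $V$. Let $\F$ be a fully capturing scheme on $\omega_1$ of the type given by Lemma~\ref{recipe}. For $F\in\F_k$, an \emph{$F$-assignment} is a map $x:F\to\Omega$ with $x\circ e_F\in p_k$. By (R1) and Lemma~\ref{basic}(b), if $E\subseteq F$ are in $\F$, then every $F$-assignment restricts to an $E$-assignment.

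Call an $\omega_1$-statement \emph{true} if, for some $F\in\F$ containing its indices, every $F$-assignment satisfies it. Call it \emph{false} if, for some such $F$, no $F$-assignment satisfies it. A statement with set of indices $s$ has the form $\theta^{e_s}$ for an $|s|$-statement $\theta$. Apply (R2) with $a=e_F^{-1}\circ e_s$, where $F\supseteq s$ has high level. We see that every statement is true or false, and that a false conjunction has a false conjunct. Since $\F$ is directed and assignments exist, no statement is both true and false. Moreover:
\begin{equation}\label{star}
\mbox{\begin{minipage}{.85\textwidth}
Given $F\in\F$ and finitely many statements, there are $F'\supseteq F$ in $\F$ containing their indices and an $F'$-assignment that satisfies exactly the true ones among them.
\end{minipage}}
\end{equation}

By \eqref{star}, the relation ``$t=t'$ is true'' is an equivalence relation on the $\omega_1$-terms, and it respects the truth of atomic statements. Let $\N$ be the structure whose elements are the equivalence classes $[t]$, with relations given by the true atomic statements.

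\begin{claim}
For $\varphi\in\Phi$, we have $\N\models\varphi([\bar t\,])$ if and only if $\varphi(\bar t)$ is true.
\end{claim}
\begin{proof}
We use induction on $\varphi$. Atomic formulas, negations and conjunctions are covered by the preceding remarks. Let $\varphi=\exists x\,\chi$. If $\varphi(\bar t)$ is true, then so is $\chi(f_\varphi(\bar t),\bar t)$. If some $\chi(t',\bar t)$ is true, then so is $\varphi(\bar t)$. It remains to consider a statement $\psi(\bar c)$ with $\psi=\Qf(\varphi_n)_{n\geq1}$.

\textbf{Case 1:} $\psi(\bar c)$ is true. Let $t_\xi$ be the term $g_\psi(\xi,\bar c)$, for $\xi<\omega_1$. Assignments are injective. So by the choice of $g_\psi$, the statement $t_\xi=t_\eta$ is false for $\xi\neq\eta$, and $\varphi_n(t_{\xi_1},\dots,t_{\xi_n},\bar c)$ is true for distinct $\xi_1,\dots,\xi_n$. By the induction hypothesis, $\{[t_\xi]:\xi<\omega_1\}$ is an uncountable homogeneous set in $\N$.

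\textbf{Case 2:} $\psi(\bar c)$ is false. Suppose towards a contradiction that $([t_\xi])_{\xi<\omega_1}$ is good for $\psi([\bar c])$ in $\N$. Let $s_\xi$ be the set of indices occurring in $t_\xi$ or $\bar c$. Only countably many terms have their indices in a given finite set. Passing to a subsequence, we may therefore assume that $(s_\xi)$ is a $\Delta$-system of sets of size $d$, and that there are $d$-terms $t$ and $\bar b$ with
\[
t_\xi=t^{e_{s_\xi}}\quad\text{and}\quad\bar c=\bar b^{\,e_{s_\xi}}\qquad\text{for all }\xi.
\]
The indices of $\bar c$ lie in the root of this system.

Take $F\in\F_k$ that fully captures some $(s_{\xi_i})_{i<n_k}$, with $k$ large enough for (R3) applied to $(d,\psi,\bar b,t)$. Put $a=e_F^{-1}\circ e_{s_{\xi_0}}$. Then $a$ maps $d$ into $m_{k-1}$, it maps the indices of $\bar b$ into $r_k$, and
\begin{equation}\label{copies}
e_F\circ\pi^k_i\circ a=e_{s_{\xi_i}}\qquad(i<n_k).
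\end{equation}
The goodness of $([t_{\xi_i}])_{i<n_k}$ in $\N$ amounts to finitely many inequalities and finitely many instances of the $\varphi_n$. By the induction hypothesis and \eqref{star}, there is an $F$-assignment $y$ that does not satisfy $\psi(\bar c)$ and for which $(t_{\xi_i}[y])_{i<n_k}$ is good for $\psi(\bar c[y])$ in $\M$.

Let $x=y\circ e_F\in p_k$. By \eqref{copies}, $t_{\xi_i}[y]=t^a[x\circ\pi^k_i]$ and $\bar c[y]=\bar b^a[x]$. This contradicts (R3).
\end{proof}

Every assignment satisfies $\sigma$, because $\M\models\sigma$. Hence $\N\models\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
The first assertion is part of Theorem~\ref{build}. Let $T$ be a countable theory in $L(Q^{<\omega})$ that is consistent with the axioms of \cite{MM}, or is finitely satisfiable. Add a subset of $\omega_1$ with countable conditions. This forces $\diamondsuit$.

Consistency is absolute. Satisfaction in ground model structures is also preserved, by induction on formulas: a decreasing $\omega_1$-sequence of conditions, deciding distinct members of a new uncountable homogeneous set, produces such a set in the ground model. So in either case $T$ has a model in the extension, by \cite{MM}. Thus $\bigwedge T$ is forceable, and therefore it has a model.
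\end{proof}

We give one example of how Theorem~\ref{one} is applied. Products of trees are taken level by level.

\begin{coro}
Assume the hypothesis of Theorem~\ref{one}. Let $\mathcal A$ be a family of nonempty finite subsets of $\omega$, closed under finite supersets. Then there are $\omega_1$-trees $T_i$, $i<\omega$, such that for nonempty finite $e$ the tree $\prod_{i\in e}T_i$ is special if $e\in\mathcal A$, and Suslin otherwise.
\end{coro}
\begin{proof}
Such trees exist under $\diamondsuit$ \cite[Section 2.3]{AS}. Write a sentence of $\Lmm$ describing an $\omega_1$-like order $L$ and trees whose levels are nonempty, countable, indexed by $L$, and connected by commuting restriction maps. For $e\in\mathcal A$, the sentence says that a given map from the product into a countable set is injective on chains. For $e\notin\mathcal A$, it says that the product has no uncountable chain or antichain. The sentence is forceable, so it has a model. Restrict the trees to a set of levels of order type $\omega_1$.
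\end{proof}

\section{Changing the Type of a Construction Scheme}\label{change}

In this section we prove Theorem~\ref{positive} and the following result, from which the rest of Theorem~\ref{main} follows.

\begin{theo}\label{wellfound}
For every type $(m_l,n_l,r_l)$ and every partition $\vec P$ for it, there is a type $(m'_k,n'_k,r'_k)$ with the following property. If some $\omega_1$-like order carries a fully capturing scheme of type $(m'_k,n'_k,r'_k)$, then $\omega_1$ carries a $\vec P$-fully capturing scheme of type $(m_l,n_l,r_l)$.
\end{theo}

Fix the type $(m_l,n_l,r_l)$. Let $\calS_l$ consist of the sets obtained from some $m_k=\{0,\dots,m_k-1\}$, $k\geq l$, by passing to a piece $k-l$ times. Then $\calS=\bigcup_l\calS_l$ is the usual scheme of this type on $\omega$. Indeed, $m_{k-1}$ is the first piece of $m_k$, so any two members of $\calS_l$ come from the same $m_k$. Condition (2) of Definition~\ref{scheme} then follows by induction on $k$, since $\pi^k_i[E]\cap\pi^k_j[E']$ is $\pi^k_i[E\cap E']$ for $i=j$ and is $E\cap E'\cap r_k$ for $i\neq j$.

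\begin{defi}
Let $\tau_{c,t}(a)=a$ for $a<c$, and $\tau_{c,t}(a)=a+t$ for $a\geq c$. For $c<m_l$ let
\[
T(l,c)=\{t<\omega:\tau_{c,t}[m_l]\in\calS_l\}.
\]
An increasing sequence $(t_i)$ in $T(l,c)$ is \emph{(fully) captured} by $H\in\calS$ if the sequence of sets $\tau_{c,t_i}[m_l]$ is.
\end{defi}

By Lemma~\ref{basic}(b), if $t\in T(l,c)$, then $\tau_{c,t}$ maps members of $\calS$ contained in $m_l$ to members of $\calS$.

\begin{lemma}\label{shifts}
Let $c<m_l$.
\begin{enumerate}[label=(\alph*)]
\item If $q>l$ and $r_q=c$, then $\bigl(i(m_{q-1}-c)\bigr)_{i<n_q}$ lies in $T(l,c)$ and is fully captured by $m_q$. In particular $T(l,c)$ is infinite.
\item Let $t\in T(l,c)$, $m_l+t\leq m_{l'}$, $c\leq c'\leq c+t$ and $t'\in T(l',c')$. Then $\tau_{c',t'}\circ\tau_{c,t}=\tau_{c,t+t'}$ and $t+t'\in T(l,c)$.
\item If $t<t'$ are in $T(l,c)$, then $m_l+t\leq c+t'$.
\end{enumerate}
\end{lemma}
\begin{proof}
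In (a), the maps in question agree with the $\pi^q_i$ on $m_l$. The identity in (b) is immediate, and the second assertion follows from the remark before the lemma. For (c), the point $c+t$ is in $\tau_{c,t}[m_l]$ but not in $\tau_{c,t'}[m_l]$. The intersection of these sets is an initial segment of the first, so the intervals $[c+t,m_l+t)$ and $[c+t',m_l+t')$ are disjoint.
\end{proof}

The following Ramsey property is what allows us to discard the ill-founded part of an order.

\begin{lemma}\label{ramsey}
Let $P$ be rich, $c<m_l$ and $C<\omega$. There is a finite $T\subseteq T(l,c)$ such that every colouring of $T$ with $C$ colours has a monochromatic sequence that is fully captured at a level in $P$.
\end{lemma}
\begin{proof}
By compactness it suffices to consider colourings of all of $T(l,c)$. We use induction on $C$, for all $l$ and $c$ simultaneously. The case $C=0$ is vacuous. Fix a colouring of $T(l,c)$, and call one of the colours red.

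\textbf{Case 1:} There are $t\in T(l,c)$ and $l'$ with $m_l+t\leq m_{l'}$ such that $t+t'$ is not red for any $t'\in T(l',c+t)$. Give each such $t'$ the colour of $t+t'$. By the induction hypothesis there is a monochromatic sequence $(t'_i)$ in $T(l',c+t)$ that is fully captured at a level in $P$. By Lemma~\ref{shifts}(b) and \eqref{hered}, the sequence $(t+t'_i)$ in $T(l,c)$ is as required.

\textbf{Case 2:} Otherwise. Fix $q\in P$ with $q>l$ and $r_q=c$. Consider sets $H\in\calS_q$ whose pieces have the form $H_i=\tau_{c,t_i}[m_{q-1}]$, $i<n_q$. One such set is $m_q$. For any such $H$, the numbers $t_i$ belong to $T(q-1,c)\subseteq T(l,c)$, and $H$ fully captures $(t_i)$ as a sequence in $T(l,c)$.

Suppose $H$ is such a set, $i<n_q$, and $t_0,\dots,t_{i-1}$ are red. Choose $l'$ with $H\subseteq m_{l'}$. Since Case 1 fails, there is $t'\in T(l',c+t_i)$ such that $t_i+t'$ is red. Then $\tau_{c+t_i,t'}[H]$ is again such a set, and its numbers are
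\[
t_0,\dots,t_{i-1},\ t_i+t',\dots,t_{n_q-1}+t'.
\]
After $n_q$ steps, all the numbers are red.
\end{proof}

\begin{defi}\label{plan}
A \emph{plan} for a second type $(m'_k,n'_k,r'_k)$ consists of levels $0=l_0<l_1<\cdots$ and, for each $k\geq1$, the following data, chosen in the order listed. Here $l=l_{k-1}$.
\begin{enumerate}
\item For each $c<m_l$, a number $h_c\in T(l,c)$ with $h_c\geq m_l$.
\item A level $l^*$ with $m_l+h_c\leq m_{l^*}$ for all $c<m_l$.
\item A \emph{list} $t_0<\dots<t_{n'_k-1}$ in $T(l^*,m_l)$.
\item The level $l_k$, which must satisfy $m_{l^*}+t_i\leq m_{l_k}$ for all $i$.
\end{enumerate}
We suppress the dependence of $h_c$, $l^*$ and $t_i$ on $k$.
\end{defi}

Choices (1) and (2) are always possible, the list is arbitrary, and $l_k$ can be as large as we wish.

Let $\F$ be a scheme on an $\omega_1$-like order $L$, and fix $Y\subseteq L$ of order type $\omega_1$. The \emph{pattern} of $F\in\F$ is the set $e_F^{-1}[Y]$.

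\begin{prop}\label{transfer}
Suppose a plan for the type $(m'_k,n'_k,r'_k)$ of $\F$ is given. Then there is a scheme $\G$ of type $(m_l,n_l,r_l)$ on $\omega_1$ with the following property. Every $\Delta$-system in $\omega_1$ has a subsystem $(u_\xi)_{\xi<\omega_1}$ for which there is a $\Delta$-system $(E_\xi)_{\xi<\omega_1}$ in $L$ such that, whenever
\begin{itemize}
\item $F\in\F_k$ captures $(E_{\xi_i})_{i<n}$ and $I\subseteq n$,
\item the pieces $F_i$, $i\in I$, have the same pattern, and
\item the subsequence $(t_i)_{i\in I}$ of the $k$th list is captured by some $H\in\calS_q$ with $H\subseteq m_{l_k}$,
\end{itemize}
the sequence $(u_{\xi_i})_{i\in I}$ is captured by a member of $\G_q$.
\end{prop}

\begin{proof}
Each $y\in Y$ will begin a block of the new order, of order type at most $\omega$. For $F\in\F_k$ we define a map $\mu_F:F\cap Y\to m_{l_k}$ that marks where these blocks begin. We maintain:
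\begin{enumerate}[label=(\roman*)]
\item $\mu_F$ is strictly increasing;
\item $\mu_F(y)$ depends only on $k$ and on the set of positions in $F$ of the elements of $F\cap Y$ that are $\leq y$.
\end{enumerate}

For $k=0$, let $\mu_F$ take the value $0$ if its domain is nonempty. Now let $k\geq1$, and use the notation of Definition~\ref{plan}. Call the piece $F_i$ \emph{active} if $F_i\setminus R(F)$ meets $Y$. In this case let $c_i$ be the value of $\mu_{F_i}$ at the least element of $(F_i\setminus R(F))\cap Y$, and let
\[
\varepsilon_i=\tau_{c_i,\,h_{c_i}+t_i}\restriction m_l=\tau_{m_l,t_i}\circ\tau_{c_i,h_{c_i}}\restriction m_l.
\]
If $F_i$ is not active, let $\varepsilon_i$ be the identity on $m_l$. By Lemma~\ref{shifts}(b), in both cases $\varepsilon_i[m_l]$ is a member of $\calS_l$ contained in $m_{l_k}$. Define
\[
\mu_F(y)=\varepsilon_i(\mu_{F_i}(y))\qquad\text{for }y\in F_i\cap Y.
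\]

By (ii) the maps $\mu_{F_i}$ agree on $R(F)\cap Y$, and by (i) their values there are fixed by every $\varepsilon_i$. So $\mu_F$ is well defined, and its values on the root are below $m_l$. If $F_i$ is active, then $\varepsilon_i$ translates $[c_i,m_l)$ into the interval
\[
J_i=[m_l+t_i,\ m_{l^*}+t_i).
\]
These intervals are disjoint from $m_l$, and $J_0<J_1<\cdots$ by Lemma~\ref{shifts}(c). This gives (i). For (ii), if $y\in R(F)$ then $\mu_F(y)=\mu_{F_0}(y)$. Otherwise, the data in (ii) determine the $i$ with $y\in F_i$ and the corresponding data for $F_i$. Hence they determine $t_i$, $c_i$ and $\mu_{F_i}(y)$.

Order $Z=(\{-\infty\}\cup Y)\times\omega$ lexicographically. Its order type is $\omega_1$. For $F\in\F_k$ define $\lambda_F:m_{l_k}\to Z$ by
\[
\lambda_F(a)=(y,\ a-\mu_F(y)),
\]
where $y\in F\cap Y$ is largest with $\mu_F(y)\leq a$. If there is no such $y$, let $\lambda_F(a)=(-\infty,a)$. The map $\lambda_F$ is strictly increasing.

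\begin{claim}\label{commute}
$\lambda_F\circ\varepsilon_i=\lambda_{F_i}$ for every piece $F_i$ of $F$.
\end{claim}
\begin{proof}
Let $a<m_l$. Suppose $F_i$ is not active, or $a<c_i$. Then $\varepsilon_i(a)=a$. All values $\leq a$ of $\mu_F$ and of $\mu_{F_i}$ are taken on $R(F)$, where the two maps agree. So $\lambda_F(a)=\lambda_{F_i}(a)$.

Otherwise, let $y$ be largest with $\mu_{F_i}(y)\leq a$. Then $\mu_{F_i}(y)\geq c_i$, so $a$ and $\mu_{F_i}(y)$ are translated into $J_i$ by the same amount. The values of $\mu_F$ at points above $F_i$ lie above $J_i$. Hence $y$ is also largest with $\mu_F(y)\leq\varepsilon_i(a)$, and the two differences agree.
\end{proof}

For $F\in\F_k$ let $\G^F=\{\lambda_F[H]:H\in\calS,\ H\subseteq m_{l_k}\}$. By Claim~\ref{commute} and Lemma~\ref{basic}(b), $E\subseteq F$ implies $\G^E\subseteq\G^F$. Since $\F$ is directed, $\G=\bigcup_F\G^F$ is a scheme of type $(m_l,n_l,r_l)$ on the union $X$ of the ranges of the $\lambda_F$. As $Y\times\{0\}\subseteq X\subseteq Z$, the order type of $X$ is $\omega_1$. We identify $X$ with $\omega_1$.

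Let $(u_\xi)$ be a $\Delta$-system in $X$. Choose $E_\xi\in\F$ with $u_\xi$ contained in the range of $\lambda_{E_\xi}$. Each member of $\F$ is chosen finitely often. Passing to a subsystem, we may assume that the $E_\xi$ have the same level and form a $\Delta$-system, and that $\lambda_{E_\xi}^{-1}[u_\xi]$ does not depend on $\xi$.

Let $F$, $I$ and $H$ be as in the statement. For $i\in I$, the pieces $F_i$ have the same pattern, and the sets $E_{\xi_i}$ occupy the same positions in them. By (ii), the increasing bijections between these pieces therefore identify the maps $\mu_{F_i}$ with one another, and likewise the maps $\mu_{E_{\xi_i}}$. So $\lambda_{F_i}^{-1}\circ\lambda_{E_{\xi_i}}$ does not depend on $i\in I$, and neither does
\[
v=\lambda_{F_i}^{-1}[u_{\xi_i}]\subseteq m_l.
\]
By Claim~\ref{commute}, $u_{\xi_i}=\lambda_F[\varepsilon_i[v]]$. These sets are distinct, so the pieces $F_i$, $i\in I$, are active. They share the same value $c=c_i$. Thus
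\[
\lambda_F^{-1}[u_{\xi_i}]=\tau_{m_l,t_i}\bigl[\tau_{c,h_c}[v]\bigr]\qquad(i\in I).
\]
These sets occupy the same positions in the sets $\tau_{m_l,t_i}[m_{l^*}]$. By \eqref{hered} they are captured by $H$. Hence $\lambda_F[H]\in\G_q$ captures $(u_{\xi_i})_{i\in I}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wellfound}]
Let $\vec P=(P_j)_{j<d}$. We build the type $(m'_k,n'_k,r'_k)$ and a plan for it together. At step $k$ the number $m'_{k-1}$ is known. Make choices (1) and (2) of Definition~\ref{plan}. Take a finite $T\subseteq T(l^*,m_l)$ with $|T|>k$ that satisfies Lemma~\ref{ramsey} for $2^{m'_{k-1}}$ colours and for each $P_j$ with $j<\min(k,d)$. Let $n'_k=|T|$, and let the list enumerate $T$. Take $l_k$ so large that, for each of the finitely many colourings and values of $j$, a capturing set given by Lemma~\ref{ramsey} is contained in $m_{l_k}$.

Suppose $\F$ is a fully capturing scheme of this type on an $\omega_1$-like order. Choose $Y$, and let $\G$ be given by Proposition~\ref{transfer}. Given a $\Delta$-system in $\omega_1$, obtain $(u_\xi)$ and $(E_\xi)$ as there. Let $j<d$ and $k^*<\omega$. Find $F\in\F_k$, with $k>\max(j,k^*)$, that fully captures some $(E_{\xi_i})_{i<n'_k}$.

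Colour $t_i$ by the pattern of $F_i$. There is $I\subseteq n'_k$ such that $(t_i)_{i\in I}$ is monochromatic and fully captured, inside $m_{l_k}$, at a level $q\in P_j$. Then $\G$ fully captures $(u_{\xi_i})_{i\in I}$ at level $q$. Finally $q>l^*\geq k>k^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (2) implies (1), and (1) implies (3) by Theorem~\ref{build}. Assume (3). By Theorem~\ref{wellfound}, it suffices to find, for each type, a fully capturing scheme of that type on some $\omega_1$-like order.

Use a vocabulary with $<$, an $m_k$-ary predicate for each level $\F_k$, and, for each $d\geq1$, a symbol for a bijection between the universe and its $d$th power. Thus elements code $d$-tuples. Using $Q^1$ and a countable conjunction, we can say that the order is $\omega_1$-like, that the predicates form a scheme of the given type, and that the codings are bijections. For each $d$ and $k^*$, add the conjunct $\neg\Qf(\varphi_n)_{n\geq 1}$, where $\varphi_n(x_1,\dots,x_n)$ says:
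\begin{quote}
each $x_i$ codes an increasing $d$-tuple, and the resulting sequence of $n$ sets is not fully captured at any level above $k^*$.
\end{quote}
Every uncountable family of $d$-element sets contains a $\Delta$-system, and every $\Delta$-system has a subsystem of sets of equal size. So these conjuncts say exactly that the scheme is fully capturing. The resulting sentence is forceable by Theorem~\ref{KLthm}, so it has a model.
\end{proof}

The requirement $n_l>l$ on the target type was not used. So the meaning of FCA does not change if types are only required to satisfy $n_l\geq2$.

\begin{proof}[Proof of Theorem~\ref{positive}]
Let $\F$ be the given scheme on $\omega_1$, of type $(m'_k,n'_k,r'_k)$. Let a type $(m_l,n_l,r_l)$ and a partition $(P_j)_{j<d}$ for it be given. Take $Y=L=\omega_1$, so that all sets of the same level have the same pattern.

Fix a sequence of pairs $(\nu_s,j_s)_{s<\omega}$. For (a), let it enumerate all pairs $(\nu,j)$ with $2\leq\nu<\omega$ and $j<d$. For (b), let $\nu_s=n$ and let $j_s$ be the remainder of $s$ modulo $d$.

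We define the $k$th list of a plan. Choose $l^*<q_0<q_1<\cdots$ with $q_s\in P_{j_s}$, $r_{q_s}=m_l$ and $n_{q_s}\geq\nu_s$. Let
\[
B_s=\{i(m_{q_s-1}-m_l):0<i<\nu_s\}.
\]
Since $\max B_s<m_{q_s}-m_l$, we have $B_0<B_1<\cdots$. By Lemma~\ref{shifts}(a), the set $\{0\}\cup B_s$ lies in $T(l^*,m_l)$ and is captured by $m_{q_s}$. Let the list consist of the first $n'_k$ elements of $\{0\}\cup\bigcup_sB_s$, and take $l_k$ at least as large as every $q_s$ that is used.

The set $I_s$ of positions of $\{0\}\cup B_s$ in $\{0\}\cup\bigcup_sB_s$ does not depend on $k$. Let $\G$ be given by Proposition~\ref{transfer}. That proposition shows: if $\F$ is $(1+\max I_s)$-capturing, then every $\Delta$-system has $\nu_s$ members that are captured by $\G$ at a level in $P_{j_s}$. This proves (a). For (b), note that if $s<d$ then $1+\max I_s\leq1+d(n-1)\leq m$.
\end{proof}

\section{The Hierarchy of Capturing Axioms}\label{hierarchy}

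We now prove Theorem~\ref{negative}. By Theorem~\ref{positive}, to obtain CA$_m$ or CA(part) in a forcing extension it is enough to preserve a single scheme $\F$.

\begin{defi}
A forcing $\PP$ is \emph{$m$-preserving} (for $\F$) if for all conditions $(p_\xi)_{\xi<\omega_1}$ and every $\Delta$-system $(s_\xi)_{\xi<\omega_1}$ there are $\xi_0<\dots<\xi_{m-1}$ such that $\F$ captures $(s_{\xi_i})_{i<m}$ and the $p_{\xi_i}$ have a common extension.
\end{defi}

Recall that $\PP$ is K$_m$ if every uncountable set of conditions has an uncountable subset in which any $m$ conditions have a common extension. If $\F$ is $m$-capturing, then K$_m$ forcings are $m$-preserving. The next lemma is the preservation argument of \cite{thesis,CGT2}. We include its short proof.

\begin{lemma}\label{preserve}
Let $\F$ be $m$-capturing. A forcing is $m$-preserving if and only if it is ccc and forces that $\F$ is $m$-capturing. Finite support iterations of $m$-preserving forcings are $m$-preserving.
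\end{lemma}
\begin{proof}
An $m$-preserving forcing is clearly ccc. Suppose $p$ forces that $(\dot s_\xi)$ is a $\Delta$-system with root $s$. Choose $p_\xi\leq p$ deciding $\dot s_\xi=s_\xi$. Since $\min(s_\xi\setminus s)\geq\xi$, a subsequence of $(s_\xi)$ is a $\Delta$-system. The definition now gives an extension of $p$ forcing that $m$ of the $\dot s_\xi$ are captured. Conversely, in a ccc forcing some condition forces that $p_\xi$ is in the generic filter for uncountably many $\xi$. Apply $m$-capturing to the corresponding $s_\xi$ in the extension.

This equivalence handles the successor steps of an iteration. At a limit step $\delta$, thin out the given conditions so that their supports are pairwise disjoint above some $\alpha<\delta$. Then apply the induction hypothesis to their restrictions to $\alpha$.
\end{proof}

All our forcings consist of finite subsets of $\omega_1$, include all singletons, and are ordered by reverse inclusion. If such a forcing is ccc, then some condition forces that the union of the generic filter is uncountable. We always force below such a condition.

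Let $\G$ be any scheme on $\omega_1$, of type $(m_l,n_l,r_l)$. Let $\|\alpha\|_l$ be the position of $\alpha$ in a member of $\G_l$ containing it. This does not depend on the member chosen, and $\|\alpha\|_l$ determines $\|\alpha\|_{l'}$ for $l'<l$.

Call distinct $\alpha$ and $\beta$ \emph{twins at level $l$} if they have the same position in two different pieces of some $H\in\G_l$. In this case $l$ is least with $\|\alpha\|_l\neq\|\beta\|_l$. So the pair determines $l$, and also the indices of the two pieces.

\begin{lemma}\label{twins}
Let $D,D'\in\G_k$, and let $\alpha\in D\setminus D'$ and $\beta\in D'\setminus D$ be twins at level $l$. Then $l>k$, and $\min(D\setminus D')$ and $\min(D'\setminus D)$ are twins at level $l$, lying in the same pieces as $\alpha$ and $\beta$ respectively.
\end{lemma}
\begin{proof}
Say $\alpha<\beta$, with $\alpha\in H_i$ and $\beta\in H_j$. If $l\leq k$, then $H\cap D'\sqsubseteq H$ would give $\alpha\in D'$. So $l>k$. Take $E\in\G_k$ with $\alpha\in E\subseteq H_i$, and let $E'\in\G_k$ be its image in $H_j$. Then $E$ agrees with $D$ up to $\alpha$, and $E'$ agrees with $D'$ up to $\beta$. So the increasing bijection $H_i\to H_j$ maps $D\cap(\alpha+1)$ onto $D'\cap(\beta+1)$. Since $D\cap D'$ is an initial segment of both sets, it maps $\min(D\setminus D')$ to $\min(D'\setminus D)$.
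\end{proof}

The next two propositions use variants of the forcing $\PP_n$ of \cite[Section 2]{KL}. Suppose that $(D_\xi)$ is a $\Delta$-system of members of $\G_k$, and that the sets $p_\xi\subseteq D_\xi$ occupy the same positions. Then:
\begin{equation}\label{dichotomy}
\mbox{\begin{minipage}{.85\textwidth}
If some points of $\bigcup_\xi p_\xi$ are captured at a level $l\leq k$, then they all lie in one $p_\xi$. If they are captured at a level $l>k$, then no two of them lie in the same $D_\xi$.
\end{minipage}}
\end{equation}
Indeed, in the first case Lemma~\ref{basic}(a) puts all the points in any $D_\xi$ that contains the largest one, and $D_\xi\cap\bigcup_\eta p_\eta=p_\xi$. In the second case the points have the same value of $\|\cdot\|_k$.

\begin{prop}\label{killpart}
Let $\F$ be $m$-capturing, let $d<\omega$ satisfy $d(n-1)\geq m$, and let $P_0,\dots,P_{d-1}\subseteq\omega$ be pairwise disjoint. Let $\QQ_j$ consist of the finite sets that contain no $n$ points captured by $\G$ at a level in $P_j$. Then some $\QQ_j$ is $m$-preserving.
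\end{prop}
\begin{proof}
Suppose that $(p^j_\xi)_\xi$ and $(s^j_\xi)_\xi$ form a counterexample for $\QQ_j$, for each $j<d$. Let $u_\xi=\bigcup_js^j_\xi$, and choose $D_\xi\in\G$ containing $\{\xi\}\cup\bigcup_jp^j_\xi$. Thinning out, we may assume that $(u_\xi)$ and $(D_\xi)$ are $\Delta$-systems and that all $D_\xi$ are in the same $\G_k$. We may also assume that the positions of $s^j_\xi$ in $u_\xi$, and of $p^j_\xi$ in $D_\xi$, do not depend on $\xi$. Let $D$ be the root of $(D_\xi)$.

Let $\F$ capture $(u_{\xi_i})_{i<m}$, and put $\gamma_i=\min(D_{\xi_i}\setminus D)$. Fix $j<d$. By \eqref{hered}, $\F$ captures $(s^j_{\xi_i})_{i<m}$. Hence $\bigcup_{i<m}p^j_{\xi_i}$ is not a condition, so it contains $n$ points captured by $\G$ at a level $q_j\in P_j$. By \eqref{dichotomy}, these points lie in $n$ different sets $D_{\xi_i}\setminus D$. By Lemma~\ref{twins}, $n$ of the $\gamma_i$ are pairwise twins at level $q_j$.

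Let $c(l)$ be the number of distinct values among $\|\gamma_i\|_l$, $i<m$. Then $c(0)=1$, $c$ is nondecreasing, and $c(q_j)\geq c(q_j-1)+n-1$. The levels $q_j$ are distinct, so $m\geq1+d(n-1)$. This is a contradiction.
\end{proof}

\begin{prop}\label{killfull}
The forcing of finite sets that contain no sequence of points fully captured by $\G$ is K$_m$ for every $m$.
\end{prop}
\begin{proof}
Given uncountably many conditions $p_\xi$, cover them by members of $\G$ of level at least $m$, and thin out to the situation of \eqref{dichotomy} with $k\geq m$. Consider a fully captured sequence of points in the union of $m$ of the conditions. Its level $l$ must exceed $k$, so it has at most $m$ points. But $n_l>l>m$. Hence the union is a condition.
\end{proof}

Next we exhibit a sentence that separates capturing from full capturing.

\begin{defi}
A graph on a set $A$ is \emph{thin} if there is $\kappa:[A]^{<\omega}\to\omega$ such that, whenever $\kappa(a)=\kappa(b)$, at most one edge joins $a\setminus b$ to $b\setminus a$.
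\end{defi}

There is a sentence $\chi$ of $L(Q^2)$ that has a model if and only if some uncountable thin graph has no uncountable independent set. To write it, add a sort of codes for sets of vertices. Require that the empty set is coded and that the coded sets are closed under adding a vertex, so that every finite set has a code. Then require a map $\kappa$ as above from the codes into a countable sort.

\begin{prop}\label{thin}
The sentence $\chi$ is forceable. If $\F$ is $m$-capturing, then the forcing of finite independent sets of any thin graph on $\omega_1$ is $m$-preserving.
\end{prop}
\begin{proof}
By Theorem~\ref{KLthm} we can force a fully capturing scheme $\G$ with $n_l>m_{l-1}$ for all $l\geq 1$. For each $H\in\G_l$ and each $i$ with $r_l\leq i<m_{l-1}$, join the points in position $i$ of the pieces $H_0$ and $H_{i+1}$. Every fully captured sequence of points contains an edge. So there is no uncountable independent set.

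Let $D,D'\in\G_k$, and consider an edge between $\alpha\in D\setminus D'$ and $\beta\in D'\setminus D$. By Lemma~\ref{twins}, $D$ and $D'$ determine its level $l>k$ and the indices $0$ and $i+1$ of its pieces. So they determine $i=\|\alpha\|_{l-1}=\|\beta\|_{l-1}$. By Lemma~\ref{basic}(c), $\|\cdot\|_{l-1}$ is injective on $D$ and on $D'$. Thus there is at most one such edge.

For each finite $a$ choose $D_a\in\G$ containing it, and let $\kappa(a)$ code the level of $D_a$ and the positions of $a$ in $D_a$. If $\kappa(a)=\kappa(b)$, then $a\setminus b\subseteq D_a\setminus D_b$ and $b\setminus a\subseteq D_b\setminus D_a$. So the graph is thin.

For the second assertion, let $\kappa$ witness that a graph on $\omega_1$ is thin. Let $(p_\xi)$ be finite independent sets, and let $(s_\xi)$ be a $\Delta$-system. If uncountably many $p_\xi$ coincide, there is nothing to prove. Otherwise we may assume that $(p_\xi)$ is a $\Delta$-system with root $p$ and that the $s_\xi$ have equal size. Let $N=m^2$, and for $\eta<\omega_1$ let
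\[
a_\eta=\bigcup_{j<N}p_{N\cdot\eta+j},\qquad u_\eta=\bigcup_{j<N}s_{N\cdot\eta+j}.
\]
Find $\eta_0<\dots<\eta_{m-1}$ such that the values $\kappa(a_{\eta_i})$ are equal and $\F$ captures $(u_{\eta_i})_{i<m}$. At most $\binom m2<N$ edges join two different sets $a_{\eta_i}\setminus p$. Every edge inside $\bigcup_{i<m}p_{N\cdot\eta_i+j}$ is one of these, and it determines $j$. So for some $j<N$ this union is independent. By \eqref{hered}, $\F$ captures $(s_{N\cdot\eta_i+j})_{i<m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
Start with a model of GCH that has a capturing scheme $\F$, for instance the extension of the constructible universe by $\aleph_1$ Cohen reals. In each case we use a finite support iteration of length $\omega_2$ of ccc forcings of size $\aleph_1$. Every scheme, every partition, and every thin graph on $\omega_1$ with its witness $\kappa$ in the final model appears at an intermediate stage. By the usual bookkeeping we can treat it at a later stage.

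(a) For each scheme $\G$ and each partition with $d$ pieces, apply Proposition~\ref{killpart} to the first $\min(d,m)$ pieces, and force with an $m$-preserving $\QQ_j$. This adds an uncountable set which witnesses, from then on, that $\G$ is not $n$-$\vec P$-capturing. By Lemma~\ref{preserve}, $\F$ stays $m$-capturing throughout. So CA$_m$ holds in the final model, by Theorem~\ref{positive}(b).

(b) Treat all schemes using Proposition~\ref{killfull}, and all thin graphs on $\omega_1$ using Proposition~\ref{thin}. These forcings are $m$-preserving for all $m$. So $\F$ stays capturing, and CA(part) holds by Theorem~\ref{positive}(a). In the final model no scheme is fully capturing. Induced subgraphs of thin graphs are thin, so every uncountable thin graph has an uncountable independent set. Thus $\chi$ has no model, although it is forceable by Proposition~\ref{thin}.

(c) Treat all schemes using Proposition~\ref{killfull}, and add $\aleph_1$ Cohen reals at cofinally many stages. Let $\sigma$ be a sentence of $\Lmm$ that is forceable in the final model. It belongs to an intermediate model and is forceable over all later ones. By Theorems~\ref{KLthm} and~\ref{one}, it has a model $\N$ once the next $\aleph_1$ Cohen reals have been added.

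The rest of the iteration is K$_m$ for every $m$, since finite support iterations preserve this property. We check by induction on formulas that it does not change satisfaction in $\N$. If an uncountable homogeneous set for a $Q^n$-formula is forced to exist, choose distinct elements $a_\xi$ and conditions $p_\xi$ forcing $a_\xi$ into it. Uncountably many $p_\xi$, any $n$ of which have a common extension, then give an uncountable homogeneous set in the intermediate model. So $\N\models\sigma$ in the final model.
\end{proof}

We end with two questions. The proof of Theorem~\ref{wellfound} needs more pieces than there are patterns, and so it uses full capturing in an essential way. If every forceable sentence of $\Lmm$ has a model, must there be a capturing scheme on $\omega_1$ itself? Also, if CA$_n$ holds for every $n$, must CA hold?

\end{document}
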